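\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\bn}{{\bf n}}
\newcommand{\be}{{\bf e}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bz}{{\bf z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\overline{#1}}

\title{Sharp limits on the scattering of phonons\\
on two-level systems in disordered crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which phonon scattering rates an ensemble of two-level systems
can produce in a crystal of any symmetry. We allow any propagation direction
and any distribution of orientations, and we use the exact polarizations of
the waves. Isotropic solids obey $\gamma_l^2/\gamma_t^2\ge4/3$, while along a
single direction of a crystal this ratio may take any value. We show that
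limits reappear when all directions are considered together. In cubic
crystals of the usual elastic type, the ratio of the direction-averaged
couplings exceeds $2(\pi-\sqrt3)/(2\pi+\sqrt3)\approx0.352$ and the ratio of
their maxima is at least $12/11$. In hexagonal crystals of the usual type the
ratio of the maxima is at least $1$. All three constants are optimal. We also
obtain a sharp, closed-form extension of the isotropic inequality to every
crystal, and we show that the scattering rates cannot test whether the
two-level systems are isotropically oriented.
\end{abstract}

\section{Introduction}

Below about one kelvin, the thermal and acoustic properties of amorphous
solids depend very little on composition \cite{Zeller,Pohl}. They are
usually attributed to tunneling defects that act as two-level systems (TLS)
\cite{Phillips,Anderson}. Neutron-irradiated quartz, Na $\beta$-alumina and
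decagonal quasicrystals behave in a similar way, but there the absorption of
sound depends on its direction and polarization
\cite{Laermans,Doussineau,Bert}. One would like to know how far this
anisotropy can go.

In the standard tunneling model, a strain $S$ changes the asymmetry of a TLS
by $2\gamma_{ij}S_{ij}\equiv2\,\gamma\!:\!S$, where $\gamma$ is a symmetric
tensor and repeated subscripts are summed. Anghel, K\"uhn, Galperin and
Manninen \cite{AKGM} assigned a unit vector $\hat\bt$ to each TLS and wrote
\begin{equation}
\gamma=RT,\qquad T_{ij}=t_it_j , \label{model}
\end{equation}
where the fourth-rank tensor $R$ has the same symmetries as the stiffness
tensor $c$. In an isotropic solid, the mean square couplings to longitudinal
and transversal waves satisfy \cite{Halperin,Gurevich,AKGM}
\begin{equation}
\gamma_l^2/\gamma_t^2\ge4/3 . \label{iso}
\end{equation}
Norris \cite{Norris} derived the corresponding inequality for the
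attenuation in any passive isotropic viscoelastic solid, and Kube and Norris
\cite{Kube} obtained it for scattering in polycrystals.

Anghel and Churochkin applied the model (\ref{model}) to cubic
\cite{ACcub}, trigonal and hexagonal \cite{AC}, and tetragonal \cite{ACtet}
crystals, and later to decagonal quasicrystals \cite{ACquasi}. They
considered pure waves along symmetry directions and an isotropic
distribution of $\hat\bt$. In ref.~\cite{AC} they gave lower limits for
$\gamma_l^2/\gamma_t^2$ along three directions of a cubic crystal. These
limits depend on the anisotropy of $R$, and the authors concluded that in a
crystal the ratio may take any value. They left aside its range in trigonal
and hexagonal lattices, and they proposed to test the isotropy of $\hat\bt$
by comparing the calculated rates with experiment.

In this paper we remove the restrictions on the direction, on the
polarization and on the distribution of the TLSs, and we look for limits that
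do not involve $R$. We obtain the complete set of allowed rates and a sharp
form of (\ref{iso}) for every crystal, eq.~(\ref{beta}). We then compare the
longitudinal and transversal couplings over all directions. The main results
are the optimal constants in eqs.~(\ref{muhex}), (\ref{mcub}) and
(\ref{mucub}), and the bounds (\ref{mgen}) and (\ref{mugen}) for arbitrary
symmetry.

\section{Phonon scattering rates in lattices of any symmetry}

\subsection{General considerations}

A wave that travels along the unit vector $\bn$ has a velocity $v$ and a unit
polarization $\be$ given by the Christoffel equation \cite{Auld},
\begin{equation}
\Gamma(\bn)\be=\rho v^2\be,\qquad \Gamma_{ik}=c_{ijkl}n_jn_l .
\end{equation}
We label the fastest wave by $l$ and the two slower ones by $t$. Where the
slow waves are degenerate, every polarization in their plane counts as a $t$
wave. Let $\psi(\bn)$ be the acute angle between $\be_l$ and $\bn$, and let
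$\psi_0$ be its maximum. Unless stated otherwise, we assume that the fastest
wave is nondegenerate and that $\psi_0<\pi/2$. Up to normalization, the
strain of a wave is $S_{ij}=(e_in_j+e_jn_i)/2$. With $X\equiv\be\cdot\bn$ we
have
\begin{equation}
\tr S=X,\qquad S\!:\!S=\tfrac12(1+X^2),\qquad
\gamma\!:\!S=\be\cdot\gamma\bn .
\end{equation}

As usual, we take the distribution of $\gamma$ to be independent of the
tunneling parameters and invariant under the point group of the crystal. We
write $\langle\cdots\rangle$ for the average over the TLSs and an overline
for the average over $\bn$. In the convention of ref.~\cite{AC}, the resonant
scattering rate is
\begin{equation}
\tau^{-1}_{\bk\sigma}=\gamma^2_{\bn,\sigma}\,
\frac{2\pi P_0N^2n_{\bk\sigma}k^2}{\hbar}
\tanh\frac{\hbar\omega}{2k_{\rm B}\Theta},
\end{equation}
where $P_0$ is the density of states of the TLSs, $N$ is the normalization of
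the mode, $n_{\bk\sigma}$ is its population and $\Theta$ is the temperature.
The coupling constant is
\begin{equation}
\gamma^2_{\bn,\sigma}=\langle(\gamma\!:\!S)^2\rangle=S\!:\!G\!:\!S,\qquad
G_{ijkl}=\langle\gamma_{ij}\gamma_{kl}\rangle . \label{G}
\end{equation}
Averages of this kind are familiar from the theory of anelastic relaxation by
elastic dipoles \cite{Nowick}. We regard $G$, $R$ and $c$ as symmetric
operators on the six-dimensional space of strains. Then
$\tr G=\langle\gamma\!:\!\gamma\rangle$, and $G$ is positive semidefinite and
invariant under the point group. We call any nonzero operator with these two
properties \emph{admissible}.

Every admissible $G$ occurs, even within the model (\ref{model}). Indeed,
that model gives $G=RWR$, with $W_{ijkl}=\langle t_it_jt_kt_l\rangle$. The
operator $W$ is positive definite unless all the vectors $\hat\bt$ lie on a
cone $\hat\bt\cdot S\hat\bt=0$ with $S\ne0$. Fix any invariant distribution
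of $\hat\bt$ with $W>0$, for example the isotropic one, and put
\begin{equation}
R=W^{-1/2}\left(W^{1/2}GW^{1/2}\right)^{1/2}W^{-1/2} . \label{mean}
\end{equation}
This is the geometric mean of $W^{-1}$ and $G$ \cite{Pusz}. It is symmetric
and satisfies $RWR=G$. It is also invariant, because the symmetry operations
commute with $W$ and $G$.

So the allowed rates are exactly those given by (\ref{G}) with an admissible
$G$, and all invariant distributions with $W>0$ produce the same set of
rates. As long as $R$ is not known independently, no measurement of these
rates can perform the test of isotropy proposed in refs.~\cite{ACcub,AC}.

Since the three polarizations form an orthonormal basis,
\begin{equation}
\sum_\sigma\gamma^2_{\bn,\sigma}=\langle|\gamma\bn|^2\rangle,\qquad
\sum_\sigma\rho v_\sigma^2\gamma^2_{\bn,\sigma}
=\langle\gamma\bn\cdot\Gamma(\bn)\gamma\bn\rangle . \label{sums}
\end{equation}
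We average over $\bn$, as in Fedorov's comparison of elastic media
\cite{Fedorov}, using $\av{n_in_j}=\delta_{ij}/3$ and
$\av{n_in_jn_kn_l}=(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}
+\delta_{il}\delta_{jk})/15$. The two sums become $\frac13\tr G$ and
$\frac13\tr(BG)$, where the symmetric operator $B$ is defined by
\begin{equation}
5\,\gamma\!:\!B\!:\!\gamma=c_{ijkl}\gamma_{ij}\gamma_{kl}
+c_{ijkl}\gamma_{il}\gamma_{kj}+c_{ijkj}\gamma_{ia}\gamma_{ka} . \label{B}
\end{equation}
If $\beta_{\min}$ and $\beta_{\max}$ are the extreme eigenvalues of $B$, it
follows that
\begin{equation}
\beta_{\min}\le
\frac{\av{\sum_\sigma\rho v_\sigma^2\gamma^2_{\bn,\sigma}}}
{\av{\sum_\sigma\gamma^2_{\bn,\sigma}}}\le\beta_{\max} . \label{beta}
\end{equation}
Both limits are attained in every crystal, because $B$ is invariant and so
the projectors on its eigenspaces are admissible. In an isotropic solid
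$\beta_{\min}=(2c_{11}+3c_{44})/5$, and the first inequality becomes
$(c_{11}-c_{44})(3\gamma_l^2-4\gamma_t^2)\ge0$, which is (\ref{iso}).

To compare the $l$ and $t$ waves directly, we define
\begin{equation}
m=\inf_G\frac{\av{\gamma_l^2}}{\av{\gamma_t^2}},\qquad
\mu=\inf_G\frac{\max\gamma_l^2}{\max\gamma_t^2} . \label{mmu}
\end{equation}
The averages and maxima run over $\bn$ and, for $t$, also over the two slow
waves. The infima run over all admissible $G$. Thus $m$ and $\mu$ are the
best lower limits that hold for every TLS ensemble in a given crystal. Both
equal $4/3$ in an isotropic solid.

\subsection{Trigonal lattice}

We take the class \textit{32}, with the 3-fold axis along $z$ and a 2-fold
axis along $x$. In abbreviated subscripts ($S_4=2S_{23}$, etc.), $G$ has the
same form as $c$, and for any wave
\begin{align}
\gamma^2_{\bn,\sigma}={}&(G_{11}-G_{66})(S_1+S_2)^2+2G_{13}(S_1+S_2)S_3
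+G_{33}S_3^2 \nonumber\\
&+G_{66}[(S_1-S_2)^2+S_6^2]+2G_{14}[(S_1-S_2)S_4+S_5S_6]
+G_{44}(S_4^2+S_5^2). \label{trig}
\end{align}
The form is positive semidefinite if and only if
\begin{equation}
\begin{pmatrix}G_{11}-G_{66}&G_{13}\\G_{13}&G_{33}\end{pmatrix}\ge0,\qquad
\begin{pmatrix}G_{66}&G_{14}\\G_{14}&G_{44}\end{pmatrix}\ge0 . \label{psd}
\end{equation}
For isotropically oriented TLSs,
$15\,S\!:\!W\!:\!S=(\tr S)^2+2\,S\!:\!S$. With $r_{66}=(r_{11}-r_{12})/2$,
the product $RWR$ then gives
\begin{align}
15G_{11}&=(r_{11}+r_{12}+r_{13})^2+2(r_{11}^2+r_{12}^2+r_{13}^2)+4r_{14}^2,
\nonumber\\
15G_{13}&=(r_{11}+r_{12}+r_{13})(2r_{13}+r_{33})
+2r_{13}(r_{11}+r_{12}+r_{33}),\nonumber\\
15G_{33}&=8r_{13}^2+4r_{13}r_{33}+3r_{33}^2,\qquad
15G_{14}=4r_{14}(r_{44}+r_{66}),\nonumber\\
15G_{44}&=4(r_{14}^2+r_{44}^2),\qquad 15G_{66}=4(r_{14}^2+r_{66}^2).
\label{Gr}
\end{align}

Along the axes, the longitudinal waves have $\gamma^2_{x,l}=G_{11}$ and
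$\gamma^2_{z,l}=G_{33}$, as in ref.~\cite{AC}. The transversal waves along
$z$ have $\gamma^2_{z,t}=G_{44}$. The pure transversal wave along $y$ is
polarized along $x$ and has $\gamma^2_{y,t}=G_{66}$.\footnote{The last two
values correct the preprint version of ref.~\cite{AC}. There
$\gamma^2_{z,t}$ contains $4r_{14}^2$ in place of $r_{14}^2$, and the wave
along $y$ is given a polarization along $z$, which does not solve the
Christoffel equation if $c_{14}\neq0$.}
The two transversal waves along $x$ are polarized along
$(0,\cos\alpha,\sin\alpha)$ and $(0,-\sin\alpha,\cos\alpha)$, where
$\tan2\alpha=2c_{14}/(c_{66}-c_{44})$. The first one has
$\gamma^2_{x,t1}=G_{66}\cos^2\alpha+G_{14}\sin2\alpha+G_{44}\sin^2\alpha$.
Therefore (\ref{psd}) implies
\begin{gather}
\gamma_{x,l}\ge\gamma_{y,t},\qquad
\gamma^2_{x,t1}+\gamma^2_{x,t2}=\gamma^2_{y,t}+\gamma^2_{z,t},\nonumber\\
\bigl|\gamma_{y,t}|\cos\alpha|-\gamma_{z,t}|\sin\alpha|\bigr|
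\le\gamma_{x,t1}\le\gamma_{y,t}|\cos\alpha|+\gamma_{z,t}|\sin\alpha| .
\label{axes}
\end{gather}
These are the only constraints on the six couplings. Indeed, any nonnegative
values that obey them come from a $G$ with $G_{13}=0$ and
$G_{14}^2\le G_{44}G_{66}$, which satisfies (\ref{psd}).

The operator $B$ splits into $2\times2$ blocks. Let us denote the unit dyads
by $xx$, $yz$, etc. In the bases $\{(xx+yy)/\sqrt2,\ zz\}$ and
$\{(xx-yy)/\sqrt2,\ (yz+zy)/\sqrt2\}$, eq.~(\ref{B}) gives
\begin{align}
B_1&=\frac15\begin{pmatrix}4c_{11}+c_{44}&\sqrt2(c_{13}+c_{44})\\
\sqrt2(c_{13}+c_{44})&3c_{33}+2c_{44}\end{pmatrix},\nonumber\\
B_2&=\frac15\begin{pmatrix}2c_{11}+2c_{66}+c_{44}&4c_{14}\\
4c_{14}&c_{13}+\frac12(c_{11}+c_{33}+c_{66}+9c_{44})\end{pmatrix}.
\label{blocks}
\end{align}
By the 3-fold symmetry, the third block has the same eigenvalues as $B_2$.
The sharp limits in (\ref{beta}) are thus the smallest and the largest of the
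four eigenvalues of $B_1$ and $B_2$.

\subsection{Hexagonal lattice}

Equations (\ref{trig})--(\ref{Gr}) and (\ref{blocks}) remain valid with
$c_{14}=r_{14}=G_{14}=0$. We consider the usual situation,
\begin{equation}
c_{11}>c_{44},\qquad c_{33}>c_{44},\qquad c_{13}+c_{44}>0 . \label{hexcond}
\end{equation}
By symmetry we may take $\bn=(\sin\theta,0,\cos\theta)$ with
$0\le\theta\le\pi/2$. One wave is polarized along $y$, and it is slow because
$c_{66}<c_{11}$ and $c_{44}<c_{33}$. The fastest wave has
$\be_l=(\sin\varphi,0,\cos\varphi)$, where
\begin{equation}
\tan2\varphi=\frac{(c_{13}+c_{44})\sin2\theta}
{(c_{33}-c_{44})\cos^2\theta-(c_{11}-c_{44})\sin^2\theta} .
\end{equation}
By (\ref{hexcond}), $\varphi$ stays in $[0,\pi/2]$ and goes continuously from
$0$ at $\theta=0$ to $\pi/2$ at $\theta=\pi/2$. With
$Q(a,b)=G_{11}a^2+2G_{13}ab+G_{33}b^2$, the three couplings are
\begin{subequations}\label{hex}
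\begin{align}
\gamma_l^2&=Q(\sin\theta\sin\varphi,\ \cos\theta\cos\varphi)
+G_{44}\sin^2(\theta+\varphi),\\
\gamma_{t1}^2&=Q(\sin\theta\cos\varphi,\ -\cos\theta\sin\varphi)
+G_{44}\cos^2(\theta+\varphi),\\
\gamma_{t2}^2&=G_{66}\sin^2\theta+G_{44}\cos^2\theta .
\end{align}
\end{subequations}
Where the slow waves are degenerate, the mirror symmetry makes the coupling
of a mixed polarization a weighted mean of $\gamma_{t1}^2$ and
$\gamma_{t2}^2$.

Let $M=\max(G_{11},G_{33},G_{44})$. The coupling $\gamma_l^2$ equals $G_{33}$
at $\theta=0$ and $G_{11}$ at $\theta=\pi/2$. At some intermediate angle
$\theta+\varphi=\pi/2$, and there $\gamma_l^2\ge G_{44}$. Hence
$\max\gamma_l^2\ge M$. On the other hand, (\ref{psd}) gives $G_{66}\le G_{11}$
and $Q(a,b)\le M(|a|+|b|)^2$. So $\gamma_{t2}^2\le M$ and
$\gamma_{t1}^2\le M\sin^2(\theta+\varphi)+M\cos^2(\theta+\varphi)=M$.
Therefore $\max\gamma_l^2\ge\max\gamma_t^2$. Equality holds for
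$G_{11}=G_{66}>0$ and $G_{13}=G_{33}=G_{44}=0$. We conclude that
\begin{equation}
\mu=1 \label{muhex}
\end{equation}
in every hexagonal crystal that satisfies (\ref{hexcond}), however strong its
elastic anisotropy.

\subsection{Range of $\gamma_l/\gamma_t$ for arbitrary symmetry}

We begin with the averages. The first sum in (\ref{sums}) gives
$\av{\gamma_l^2}+2\av{\gamma_t^2}=\frac13\tr G$. Denoting the strain of the
fastest wave by $S_l$, we obtain
\begin{equation}
\frac{\av{\gamma_l^2}}{\av{\gamma_t^2}}=\frac{2f}{1-f},\qquad
f=\frac{\tr(FG)}{\tr G},\qquad F=3\,\av{S_l\otimes S_l} . \label{F}
\end{equation}
The operator $F$ is invariant and depends only on $c$. Mixing the projectors
on its eigenspaces, we see that $f$ takes exactly the values between its
extreme eigenvalues. In particular $m=2f_{\min}/(1-f_{\min})$.

For an upper bound on $m$, we take for $G$ the projector on the traceless
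strains. Then $\tr G=5$ and $S\!:\!G\!:\!S=1/2+X^2/6$, so $f=(4-s)/10$, where
$s=\av{\sin^2\psi}$.

For a lower bound, let $\bh=\gamma\bn$ and let $\bh_\perp$ be its component
perpendicular to $\bn$. We have
$\cos\psi_0\,|\bn\cdot\bh|\le|\be_l\cdot\bh|+\sin\psi_0\,|\bh_\perp|$. We take
the root mean square over both the TLSs and the directions. The triangle
inequality yields
\begin{equation}
\cos\psi_0\sqrt{f_0}\le\sqrt f+\sin\psi_0\sqrt{1-f_0},\qquad
f_0=\frac{3\av{\langle(\bn\cdot\bh)^2\rangle}}{\tr G}
=\frac25+\frac{\langle(\tr\gamma)^2\rangle}{5\tr G}\ge\frac25 .
\end{equation}
So $\sqrt f\ge\sin(\chi-\psi_0)$, where $\chi=\arcsin\sqrt{2/5}\approx39.2^\circ$.
Altogether,
\begin{equation}
2\tan^2(\chi-\psi_0)\le m\le\frac{2(4-s)}{6+s}, \label{mgen}
\end{equation}
where the first inequality is stated for $\psi_0\le\chi$. Since
$2\tan^2\chi=4/3$, \emph{the averaged couplings obey (\ref{iso}) for all TLS
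ensembles if and only if the fastest wave is purely longitudinal in every
direction}.

No positive lower limit for $m$ holds throughout a non-cubic class. To see
this, let $G_\perp$ be the projector on the span of $xx-yy$ and $xy+yx$. It is
admissible in every non-cubic class if $z$ is the principal axis, and
\begin{equation}
S\!:\!G_\perp\!:\!S=\tfrac12(1-e_3^2)(1-n_3^2). \label{Gperp}
\end{equation}
Take a hexagonal $c$ and let $c_{33}\to\infty$. Then $\be_l\to\pm\hat\bz$
whenever $n_3\ne0$, so $f\to0$. By continuity, the conclusion survives small
perturbations of $c$ that lower its symmetry to any other non-cubic class.

We turn to the maxima. Take any slow wave, with strain $S_0$, polarization
$\be_0$, direction $\bn_0$ and coupling $g_0^2=S_0\!:\!G\!:\!S_0>0$. Define
the symmetric matrix $\gamma_0=GS_0/g_0$. By the Cauchy--Schwarz inequality,
$S\!:\!G\!:\!S\ge(\gamma_0\!:\!S)^2$ for every $S$. Since
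$\be_0\cdot\gamma_0\bn_0=g_0$, the matrix $\gamma_0$ has an eigenvalue of
modulus at least $g_0$. If $\bn$ is the corresponding eigenvector, then
\begin{equation}
\gamma^2_{\bn,l}\ge(\be_l\cdot\gamma_0\bn)^2\ge g_0^2\cos^2\psi_0 .
\label{rankone}
\end{equation}

In the opposite direction, every non-cubic crystal has a slow wave with
$e_3=n_3=0$. If $z$ is an axis of even order, the $xy$ plane is a mirror plane
of $c$. Two of the waves that travel in this plane are then polarized in it,
and at least one of them is slow. In a trigonal crystal we rotate about $z$,
if necessary, to bring $c$ to the form of the class \textit{32}, and we take
the pure transversal wave along $y$. In a triclinic crystal we choose $z$
perpendicular to $\be$ and $\bn$ of any slow wave. For such a wave
(\ref{Gperp}) has its largest possible value, so $\mu\le1$. Thus
\begin{equation}
\mu\ge\cos^2\psi_0\quad\text{in every crystal},\qquad
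\mu\le1\quad\text{in every non-cubic crystal}. \label{mugen}
\end{equation}

The proof of (\ref{rankone}) uses neither the order of the velocities nor the
absence of degeneracies. Suppose that we label by $l$ the wave whose
polarization is closest to $\bn$. Then $\cos^2\psi_0\ge1/3$, because the three
values of $X^2$ add up to 1. With this labeling,
$\max\gamma_l^2\ge\frac13\max\gamma_t^2$ without any assumption on $c$.

\subsection{Range of $\gamma_l/\gamma_t$ in the cubic lattice}

Under the cubic group, the strains split into dilatations ($A$), traceless
diagonal strains ($E$) and off-diagonal strains ($T$), of dimensions 1, 2 and
3. An admissible $G$ acts on them as three nonnegative numbers, $g_A$, $g_E$
and $g_T$. With $x_i=e_in_i$ (no summation), $X=\sum_ix_i$ and
$Y=\sum_ix_i^2$, any wave has
\begin{equation}
\gamma^2_{\bn,\sigma}=g_A\frac{X^2}{3}+g_Es_E+g_Ts_T,\qquad
s_E=Y-\frac{X^2}{3},\quad s_T=\frac{1+X^2}{2}-Y . \label{cub}
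\end{equation}
The anisotropy parameter $K$ of ref.~\cite{AC} satisfies $K^2=g_E/g_T$, and
each of the four limits found there is equivalent to $g_A\ge0$.

We again consider the usual situation,
\begin{equation}
c_{11}>c_{44},\qquad c_{12}+c_{44}>0 . \label{cubcond}
\end{equation}
With $u_i=n_i^2$, the Christoffel matrix is
$c_{44}I+(c_{12}+c_{44})D$, where
\begin{equation}
D=\bn\otimes\bn+\kappa\,{\rm diag}(u_1,u_2,u_3),\qquad
\kappa=\frac{c_{11}-c_{12}-2c_{44}}{c_{12}+c_{44}}>-1 .
\end{equation}
The polarizations thus depend on $c$ only through $\kappa$, as is well known
\cite{Fedorov,Kuleyev}. By symmetry we may take $n_i\ge0$. The
Perron--Frobenius theorem, applied to the block of $D$ where $n_i>0$, shows
that the largest eigenvalue $\lambda$ is simple and that $\be_l$ may be chosen
with all $x_i\ge0$. In particular the fastest wave is purely longitudinal
along $\langle100\rangle$ and $\langle111\rangle$. From here to
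eq.~(\ref{mcub}), $X$, $Y$, $s_E$ and $s_T$ refer to this wave. The
eigenvalues of $F$ are
\begin{equation}
f_A=\av{X^2},\qquad f_E=\tfrac32\,\av{s_E},\qquad f_T=\av{s_T}.
\end{equation}
At $\kappa=0$ we have $\be_l=\bn$, and $\av{\sum_iu_i^2}=3/5$ gives
$f_E=f_T=2/5$.

We first find which eigenvalue is the smallest. Suppose that $\be$ maximizes
$Q_0+aQ_1$ on the unit sphere and that $\be'$ maximizes $Q_0+a'Q_1$. Adding
the two maximality conditions, we get $(a'-a)[Q_1(\be')-Q_1(\be)]\ge0$. Now
$\be_l$ maximizes
\begin{equation}
X^2+\kappa Y=(1+\kappa/3)X^2+\kappa s_E
=(1+\kappa/2)X^2-\kappa s_T+\kappa/2 .
\end{equation}
For $\kappa\ge-1$ we may divide by $1+\kappa/3$ or by $1+\kappa/2$, and both
$\kappa/(1+\kappa/3)$ and $\kappa/(1+\kappa/2)$ increase with $\kappa$. So, at
fixed $\bn$, $Y$ and $s_E$ are nondecreasing in $\kappa$, while $s_T$ is
nonincreasing. Dividing by $|\kappa|$ instead, we find that $X^2$ is
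nondecreasing for $-1\le\kappa\le0$.

For $\kappa\ge0$ this gives $f_T\le2/5\le f_E$. Moreover, since $x_i\ge0$,
\begin{equation}
X^2\ge Y\ge\textstyle\sum_iu_i^2\ge1/3, \label{Xplus}
\end{equation}
so $f_A\ge3/5$. For $\kappa\le0$ we have $f_E\le2/5\le f_T$, and the trial
vector $\be=\bn$ gives $X^2\ge\lambda\ge1-\sum_iu_i^2$, so $f_A\ge2/5$. Hence
\begin{equation}
f_{\min}=f_T\quad(\kappa\ge0),\qquad f_{\min}=f_E\quad(-1<\kappa\le0).
\end{equation}

Consider $\kappa\ge0$. The cross terms in
$s_T=\frac12\sum_{i<j}(e_in_j+e_jn_i)^2$ are $x_ix_j\ge0$, so
\begin{equation}
s_T\ge\tfrac12\textstyle\sum_ie_i^2(1-u_i)\ge\tfrac12(1-u_{\max}).
\label{sT}
\end{equation}
The inequality is strict when all $n_i\neq0$. As $\kappa\to\infty$, $\be_l$
tends to the axis with the largest $u_i$, and (\ref{sT}) becomes an equality
for almost every $\bn$. Stable crystals approach this limit, for example with
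$c_{12}=0$ and $c_{44}/c_{11}\to0$.

To calculate $\av{u_{\max}}$, we integrate the identity
$\Delta n_3^2=2-6n_3^2$, where $\Delta$ is the Laplacian on the sphere, over
the region $n_3\ge|n_1|,|n_2|$, whose area is $2\pi/3$. One of its four edges
is $\bn=(\cos\xi/\sqrt2,\ \sin\xi,\ \cos\xi/\sqrt2)$, with
$|\sin\xi|\le1/\sqrt3$. On this edge the outward derivative of $n_3^2$ is
$-\cos\xi$, so each edge contributes $-2/\sqrt3$. The divergence theorem gives
$(2\pi/3)(2-6\,\av{u_{\max}})=-8/\sqrt3$, that is,
$\av{u_{\max}}=1/3+2/(\sqrt3\pi)$. Therefore
\begin{equation}
f_T>f_*\equiv\frac{\pi-\sqrt3}{3\pi}=0.1495\ldots,\qquad
\lim_{\kappa\to\infty}f_T=f_* . \label{fstar}
\end{equation}

Consider now $-1<\kappa\le0$. By monotonicity it is enough to bound $s_E$ at
$\kappa=-1$, and we may assume that all $n_i>0$. With
$p=\sum_{i<j}u_iu_j$ and $q=u_1u_2u_3$, the characteristic equation of $D$ is
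\begin{equation}
\lambda^3-(1+\kappa)\lambda^2+(\kappa^2+2\kappa)p\lambda
-(\kappa^3+3\kappa^2)q=0 .
\end{equation}
First-order perturbation theory gives $Y=d\lambda/d\kappa$. At $\kappa=-1$ we
thus have $\lambda^3-p\lambda=2q$, $Y=(\lambda^2-3q)/(3\lambda^2-p)$ and
$X^2=\lambda+Y$. In terms of $w=2q/\lambda^3=1-p/\lambda^2$,
\begin{equation}
X^2=\frac{1+2\lambda-w\lambda/2}{2+w},\qquad
s_E=\frac23\,\frac{1-\lambda-4q/\lambda^2}{2+w} . \label{minusone}
\end{equation}
Here $D$ is traceless and $\tr D^2=2p$, so $\lambda^2\le4p/3$. Hence
$0\le w\le1/4$, and
\begin{equation}
X^2\ge4/9\qquad(-1\le\kappa\le0). \label{Xminus}
\end{equation}
Also $\lambda^2\ge p$, so that $\lambda^2=p+2q/\lambda\le(\sqrt p+q/p)^2$. The
numerator of $s_E$ in (\ref{minusone}) is nonnegative, because $s_E\ge0$. We
obtain
\begin{equation}
s_E\ge\frac8{27}\left(1-\sqrt p-\frac{5q}{p}\right). \label{sE}
\end{equation}

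Since $\av p=1/5$, we have $\av{\sqrt p}\le1/\sqrt5$. The average of
$q/p=(\sum_iu_i^{-1})^{-1}$ can be found exactly. Let $\bz$ be a vector of
three independent standard Gaussian variables, and let $\mathbb E$ denote the
expectation. Its direction is uniformly distributed and independent of
$|\bz|$, and $\mathbb E|\bz|^2=3$. The Laplace transform of the L\'evy
distribution \cite{Feller} is $\mathbb E\exp(-y/z_i^2)=\exp(-\sqrt{2y})$.
Therefore
\begin{equation}
3\,\av{q/p}=\mathbb E\Bigl(\sum_iz_i^{-2}\Bigr)^{-1}
=\int_0^\infty e^{-3\sqrt{2y}}\,dy=\frac19 .
\end{equation}
Averaging (\ref{sE}), we get
\begin{equation}
f_E\ge\frac49\left(\frac{22}{27}-\frac1{\sqrt5}\right)=0.163\ldots>f_* .
\end{equation}
Together with (\ref{F}) and (\ref{fstar}), this proves that, in every cubic
crystal satisfying (\ref{cubcond}) and for every TLS ensemble,
\begin{equation}
\frac{\av{\gamma_l^2}}{\av{\gamma_t^2}}>\frac{2(\pi-\sqrt3)}{2\pi+\sqrt3}
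=0.3517\ldots \label{mcub}
\end{equation}
The constant cannot be increased. It is approached for $g_A=g_E=0$ and
$\kappa\to\infty$.

Finally we calculate $\mu$. Let $g=\max(g_E,g_T)$, and let $\eta$ be the
largest value of $X^2$ among the slow waves. By (\ref{cub}), the longitudinal
couplings along $\langle100\rangle$ and $\langle111\rangle$ are
$(g_A+2g_E)/3$ and $(g_A+2g_T)/3$, so $\max\gamma_l^2\ge(g_A+2g)/3$. For a
slow wave, $s_E+s_T=1/2+X^2/6$ and $X^2\le(3+X^2)/4$, so
\begin{equation}
\gamma_t^2\le g_A\frac{X^2}{3}+g\,\frac{3+X^2}{6}
\le\frac{3+\eta}{4}\cdot\frac{g_A+2g}{3} .
\end{equation}
If $g_A=0$ and $g_E=g_T=g$, then $\max\gamma_l^2=2g/3$ and
$\max\gamma_t^2=g(3+\eta)/6$, so the resulting bound is attained. By
(\ref{Xplus}) and (\ref{Xminus}), the fastest wave has $X^2\ge1/3$, which
implies $\eta\le2/3$. We obtain
\begin{equation}
\mu=\frac4{3+\eta}\ge\frac{12}{11} . \label{mucub}
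\end{equation}
This constant is also optimal. For $\bn=(n_1,n_2,n_2)$ with $n_1>n_2>0$, one
slow wave is polarized along $(0,1,-1)$. As $\kappa\to\infty$, $\be_l$ tends
to $(1,0,0)$, so the polarization of the other slow wave tends to
$(0,1,1)/\sqrt2$. Its $X^2$ tends to $2n_2^2$, which can be taken arbitrarily
close to $2/3$.

\section{Conclusions}

The resonant scattering of phonons on TLSs is governed by one positive
semidefinite tensor with the symmetry of the crystal, and every such tensor
can occur. The rates therefore cannot separate the anisotropy of the coupling
constants from that of the TLS orientations. They do obey relations that are
independent of both. These are eq.~(\ref{beta}) in any crystal,
eq.~(\ref{axes}) along the axes of a trigonal crystal, and the following lower
limits.

\begin{center}
\begin{tabular}{lll}
\hline
Lattice & $\av{\gamma_l^2}\big/\av{\gamma_t^2}$ &
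$\max\gamma_l^2/\max\gamma_t^2$\rule{0pt}{3ex}\\
\hline
isotropic (known) & $4/3$ & $4/3$\\
cubic, with (\ref{cubcond}) & $2(\pi-\sqrt3)/(2\pi+\sqrt3)$ & $12/11$\\
hexagonal, with (\ref{hexcond}) & $0$ & $1$\\
any other class & $0$ & at least $\cos^2\psi_0$\\
\hline
\end{tabular}
\end{center}

All the entries except the last are optimal for their class. For a given
crystal, the exact limit on the ratio of the averages follows from the
smallest eigenvalue of $F$ and satisfies (\ref{mgen}). For the non-cubic
classes other than the hexagonal one, we have only located $\mu$ between
$\cos^2\psi_0$ and $1$, and its exact value remains open.

The inequalities use only the symmetry and the positivity of $G$. They
therefore apply also to the weak viscous attenuation of sound in a passive
crystal, with the viscosity tensor in place of $G$. In this form they extend
the inequality of ref.~\cite{Norris} to anisotropic solids.

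\begin{thebibliography}{99}

\bibitem{Zeller} R.~C. Zeller and R.~O. Pohl.
{\em Phys. Rev. B}, 4:2029, 1971.

\bibitem{Pohl} R.~O. Pohl, X.~Liu, and E.~Thompson.
{\em Rev. Mod. Phys.}, 74:991, 2002.

\bibitem{Phillips} W.~A. Phillips.
{\em J. Low Temp. Phys.}, 7:351, 1972.

\bibitem{Anderson} P.~W. Anderson, B.~I. Halperin, and C.~M. Varma.
{\em Phil. Mag.}, 25:1, 1972.

\bibitem{Laermans} C.~Laermans and V.~Keppens.
{\em Phys. Rev. B}, 51:8158, 1995.

\bibitem{Doussineau} P.~Doussineau, C.~Fr\'enois, R.~G. Leisure, A.~Levelut,
and J.-Y. Prieur. {\em J. Physique}, 41:1193, 1980.

\bibitem{Bert} F.~Bert, G.~Bellessa, and B.~Grushko.
{\em Phys. Rev. Lett.}, 88:255901, 2002.

\bibitem{AKGM} D.~V. Anghel, T.~K\"uhn, Y.~M. Galperin, and M.~Manninen.
{\em Phys. Rev. B}, 75:064202, 2007.

\bibitem{Halperin} B.~I. Halperin.
{\em Ann. N.Y. Acad. Sci.}, 279:173, 1976.

\bibitem{Gurevich} V.~L. Gurevich and D.~A. Parshin.
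{\em Sov. Phys. JETP}, 56:1334, 1982.

\bibitem{Norris} A.~N. Norris.
{\em J. Acoust. Soc. Am.}, 141:475, 2017.

\bibitem{Kube} C.~M. Kube and A.~N. Norris.
{\em J. Acoust. Soc. Am.}, 141:2633, 2017.

\bibitem{ACcub} D.~V. Anghel and D.~V. Churochkin.
{\em Phys. Rev. B}, 78:094202, 2008; arXiv:0804.1481.

\bibitem{AC} D.~V. Anghel and D.~Churochkin.
{\em EPL}, 83:56004, 2008; arXiv:0804.1486.

\bibitem{ACtet} D.~V. Anghel and D.~V. Churochkin.
arXiv:0809.4660, 2008.

\bibitem{ACquasi} D.~V. Anghel and D.~V. Churochkin.
arXiv:1210.2093, 2012.

\bibitem{Auld} B.~A. Auld.
{\em Acoustic Fields and Waves in Solids}, 2nd ed. Krieger, 1990.

\bibitem{Nowick} A.~S. Nowick and B.~S. Berry.
{\em Anelastic Relaxation in Crystalline Solids}. Academic Press, 1972.

\bibitem{Pusz} W.~Pusz and S.~L. Woronowicz.
{\em Rep. Math. Phys.}, 8:159, 1975.

\bibitem{Fedorov} F.~I. Fedorov.
{\em Theory of Elastic Waves in Crystals}. Plenum, 1968.

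\bibitem{Kuleyev} I.~G. Kuleyev {\em et al.}
arXiv:cond-mat/0703748, 2007.

\bibitem{Feller} W.~Feller.
{\em An Introduction to Probability Theory and Its Applications}, vol.~II,
2nd ed., ch.~XIII. Wiley, 1971.

\end{thebibliography}

\end{document}
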